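# Microscopic *SU(2)* Ginzburg–Landau theory for Fermi gases in space-dependent non-Abelian gauge fields

Claude

*Autonomous unpublished manuscript*

**Lasers can expose a neutral Fermi gas to a non-Abelian gauge field that varies in space. An *SU(2)* Ginzburg–Landau theory has been postulated for this situation, whereas the rigorous derivations from Bardeen–Cooper–Schrieffer theory allow only Abelian fields. Here we derive the theory for a three-dimensional gas with zero-range attraction, any number of components and any static gauge field of weak curvature. The error bounds are uniform in the volume and assume nothing about the size or smoothness scale of the pairing field. The functional contains a Yang–Mills term, which is the only leading-order coupling of spin-1/2 pairs to an *SU(2)* field. The critical temperature of these pairs therefore shifts with the square of the field strength. We prove that, at fixed density, the mean-field shift is positive for every scattering length. We also obtain the pair spin current and the critical current of a Josephson junction made of non-Abelian flux.**

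Spin-orbit coupling acts on a neutral atom as a matrix-valued vector potential [1]. Such potentials have been realized in degenerate Fermi gases [2,3], and a position-dependent one has been realized with bosons [4]. A uniform potential can be treated in Bardeen–Cooper–Schrieffer (BCS) theory by diagonalization in momentum space, and it is known to change pairing strongly [5–7]. This method is unavailable once the field depends on position.

Ginzburg–Landau (GL) theory is the natural tool for that case. Gor'kov [8] obtained it from BCS theory, and Sá de Melo, Randeria and Engelbrecht [9] extended it across the crossover to bound molecules. Frank, Hainzl, Seiringer and Solovej gave the first proof [10] and found the shift of the critical temperature [11]. Further theorems cover a one-dimensional contact interaction [12], general magnetic fields [13], degenerate pairing channels [14] and, without external fields, critical points [15]. The gauge fields in these theorems are Abelian, and the spatially varying states have a period comparable to the coherence length. Non-Abelian covariant expansions have been developed, without error bounds, for spin currents [16], spin-orbit-coupled superconductors [17–19] and quark matter [20].

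Zhang *et al.* [21] asked how a neutral pair responds to a non-Abelian field that acts on its atoms. They postulated an *SU(2)* GL functional for a doublet pairing field, with coefficients left undetermined, and inferred a critical temperature linear in the gauge coupling. In this work we answer their question from the microscopic theory. We first bound the BCS free energy above and below by an explicit covariant GL functional. We then obtain the two GL equations, the critical temperature and a Josephson relation. For spin-1/2 atoms the outcome corrects ref. [21]: the pair is a gauge singlet, and the shift is quartic in a uniform coupling.

## Results

**Total free energy.** We set $\hbar=k_B=2m=1$ and consider $N$-component fermions on a cubic torus of side $L$. The gauge potentials $A_i(x)$ are smooth Hermitian $N\times N$ matrices, periodic up to gauge transformations. We write

$$\xi=(-i\nabla-A)^2-\mu,\qquad F_{ij}=\partial_iA_j-\partial_jA_i-i[A_i,A_j],\qquad F^2=\sum_{i,j}F_{ij}F_{ij},$$

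and $D_kF_{ij}=\partial_kF_{ij}-i[A_k,F_{ij}]$. All pairs of distinct components have the same scattering length $a_s$.

The pairing field $\Delta(x)$ is an antisymmetric matrix. A gauge transformation $U$ acts on both atoms of a pair, so

$$\Delta\to U\Delta U^T,\qquad D_i\Delta=\partial_i\Delta-i(A_i\Delta+\Delta A_i^T).\tag{1}$$

The doublet of ref. [21] results from transforming only one of the two atoms.

Let $|M|^2=\operatorname{tr}MM^\dagger$ and $\|M\|^2=\int|M|^2d^3x$. The mean-field grand potential, measured from the normal state in the same gauge field, is

$$\Omega[\Delta]=\frac{\|\Delta\|^2}{2g_0}-\frac T2\operatorname{Tr}\Big[\ln\cosh\frac{H_\Delta}{2T}-\ln\cosh\frac{H_0}{2T}\Big],\qquad H_\Delta=\begin{pmatrix}\xi&\Delta\\ \Delta^\dagger&-\bar\xi\end{pmatrix}.\tag{2}$$

The bar denotes complex conjugation. The bare coupling is renormalized as usual, $1/g_0=-1/8\pi a_s+(2\pi)^{-3}\int d^3p/2p^2$; the resulting finite expression is equation (21). The equilibrium state minimizes $\Omega$.

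Our main result is that $\Omega$ reduces to

$$\mathcal E[\Psi]=\frac12\int d^3x\,\Big\{c\,|D\Psi|^2+\operatorname{tr}\big[(a+\gamma F^2)\Psi\Psi^\dagger\big]+\frac b2\operatorname{tr}(\Psi\Psi^\dagger)^2\Big\}.\tag{3}$$

To give the coefficients, let $\omega$ run over the positive Matsubara frequencies, put $\kappa=\sqrt{-\mu-i\omega}$ with $\operatorname{Re}\kappa>0$, and define

$$\chi(\mu,T)=\int\frac{d^3p}{(2\pi)^3}\Big[\frac{\tanh[(p^2-\mu)/2T]}{2(p^2-\mu)}-\frac1{2p^2}\Big].$$

With subscripts $\mu$ and $T$ denoting partial derivatives,

$$\begin{aligned}a&=-\frac1{8\pi a_s}-\chi,& b&=2T\sum_\omega\int\frac{d^3p/(2\pi)^3}{[(p^2-\mu)^2+\omega^2]^2},\\ c&=\frac T{48\pi}\sum_\omega\frac1{(\operatorname{Re}\kappa)^3},&\gamma&=\frac{\chi_{\mu\mu}}{12}=\frac T{96\pi}\sum_\omega\frac{\operatorname{Im}\kappa^{-3}}{\omega}.\end{aligned}\tag{4}$$

Here $a$, $b$ and $c$ are the usual crossover coefficients [9], and $\gamma$ is the Yang–Mills coefficient.

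The precise statement is as follows (see Methods). Fix $N$, a constant $\Lambda$, and a compact set of $(\mu,T)$ with $T>0$. Assume that

$$|F_{ij}|\le\Lambda h,\qquad|D_kF_{ij}|\le\Lambda h^{3/2},\qquad|a|\le\Lambda h^2,\qquad L\ge h^{-1/2},\tag{5}$$

and set $\mathcal N[\Psi]=\int(|D\Psi|^2+h^2|\Psi|^2+|\Psi|^4)\,d^3x$. There are constants $h_0$ and $C$, independent of $A$ and $L$, such that two bounds hold for $h<h_0$.

*Every smooth $\Psi$ with $|\Psi|\le h^{1/2}$ satisfies*

$$\Omega[\Psi]\le\mathcal E[\Psi]+Ch^{1/2}\mathcal N[\Psi].\tag{6}$$

*For every smooth $\Delta$, of any size, there is a $\Psi$ with*

$$\Omega[\Delta]\ge\mathcal E[\Psi]-Ch^{1/2}\mathcal N[\Psi]+C^{-1}h^{3/2}\|\Delta-\Psi\|^2.\tag{7}$$

It follows that

$$\big|\inf\Omega-\min\mathcal E\big|\le Ch^{9/2}L^3,\tag{8}$$

whereas the condensation energy has the scale $h^4L^3$. Moreover, if $\Omega[\Delta]\le\inf\Omega+h^{9/2}L^3$, then the corresponding $\Psi$ minimizes $\mathcal E$ up to $Ch^{9/2}L^3$, and $\|\Delta-\Psi\|^2\le Ch^3L^3$. The scale of $\|\Psi\|^2$ is $h^2L^3$.

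The conditions (5) are gauge invariant, and $A$ itself need not be small. They allow $L\to\infty$ at a fixed field. They also allow a curvature of order $h$, while the magnetic fields in refs. [10,11,13] are of order $h^2$. This larger curvature is what brings the term $\gamma F^2$ into the leading order.

**The first GL equation and the critical temperature.** Varying $\Psi$ in equation (3) gives

$$\mathcal L\Psi+a\Psi+b\Psi\Psi^\dagger\Psi=0,\qquad\mathcal L\Psi=-cD^2\Psi+\frac\gamma2\big[F^2\Psi+\Psi(F^2)^T\big].\tag{9}$$

Let $\lambda$ be the lowest eigenvalue of $\mathcal L$, and suppose that $\lambda\le\Lambda h^2$. If $a+\lambda>Ch^{5/2}$, the normal state is the unique global minimizer of $\Omega$. If $a+\lambda<-Ch^{5/2}$, it is unstable. Hence, at fixed $\mu$,

$$T_c=T_0-\frac{\lambda}{|\chi_T|}+O(h^{5/2}),\tag{10}$$

where $T_0$ is the zero-field critical temperature and the coefficients are evaluated there (see Methods). Any first-order transition is confined to the same error window.

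For spin-1/2 atoms in an *SU(2)* field, $\Psi=\psi\,i\sigma_y$. Since $A_i\sigma_y+\sigma_yA_i^T=(\operatorname{tr}A_i)\sigma_y=0$, the potential drops out of $D_i\Psi$. Also $F^2$ is a multiple of the identity, and we regard it as a number. Equation (9) becomes

$$-c\nabla^2\psi+\big[a+\gamma F^2(x)\big]\psi+b|\psi|^2\psi=0.\tag{11}$$

The field thus acts as a scalar potential, and $\min_x\gamma F^2\le\lambda\le\gamma\langle F^2\rangle$, where $\langle\cdot\rangle$ is the spatial mean. In particular, the condition on $\lambda$ holds automatically.

The potential changes sign across the crossover. We have $\operatorname{Im}\kappa^{-3}=|\kappa|^{-3}\sin(3\vartheta/2)$ with $\vartheta=\arg(-\mu+i\omega)$. Every term of $\gamma$ is therefore positive when $\mu<\pi T/\sqrt3$. For $\mu>0$ and $T\to0$, the sum tends logarithmically to $-\infty$. Pairs are attracted to regions of strong field at weak coupling and are expelled from them on the molecular side.

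For the uniform field $A=\alpha(\sigma_x,\zeta\sigma_y,0)$ we may take $h=\alpha^2$. Then $F^2=8\zeta^2\alpha^4$ and

$$T_c-T_0=-\frac{8\gamma\zeta^2\alpha^4}{|\chi_T|}+O(|\alpha|^5).\tag{12}$$

This excludes the linear law of ref. [21]. In this uniform case the quartic law is also implicit in the gap equation of refs. [5–7].

Experiments usually fix the density instead of $\mu$. Let $n(\mu,T)$ be the density of the free gas. For spin-1/2 atoms at fixed mean density we find (see Methods)

$$T_c-T_0=\frac{\chi_\mu n_{\mu\mu}\langle F^2\rangle/12-n_\mu\lambda}{\chi_\mu n_T-\chi_Tn_\mu}+O(h^{5/2})\ \ge\ \Xi\,\langle F^2\rangle-Ch^{5/2},\tag{13}$$

$$\Xi=\frac{\chi_\mu n_{\mu\mu}-\chi_{\mu\mu}n_\mu}{12(\chi_\mu n_T-\chi_Tn_\mu)}>0\qquad\text{for all }\mu\text{ and all }T>0.\tag{14}$$

Thus a weak *SU(2)* field with $\langle F^2\rangle$ of order $h^2$ raises the mean-field critical temperature, whatever its profile and whatever the scattering length. For a given $\langle F^2\rangle$, a constant $F^2$ gives the smallest leading-order increase.

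Pairs do carry *SU(2)* charge if the atoms have spin 1. In the Cartesian basis $\Psi_{jk}=\epsilon_{jkl}d_l$, and $\mathbf d$ is a triplet with covariant derivative $\nabla-iA$. Take $A=\alpha(S_x,S_y,0)$, $h=|\alpha|$ and $L\to\infty$. At in-plane momentum $p$, the lowest branch of $-D^2$ is

$$p^2+\tfrac32\alpha^2-\sqrt{\alpha^4/4+4\alpha^2p^2}.$$

Its minimum is $7\alpha^2/16$, a value familiar from spin diffusion [22], and it lies at $p=\sqrt{15}\,|\alpha|/4$. At fixed $\mu$ these pairs condense at nonzero momentum, with

$$T_c-T_0=-\frac{7c\,\alpha^2}{16|\chi_T|}+O(|\alpha|^{5/2}).\tag{15}$$

This shift is linear in the curvature, in contrast to equation (12).

**The second GL equation.** We define the pair current by $\delta\mathcal E=-\int\operatorname{tr}(J_j\delta A_j)\,d^3x$. Using equation (1) and $\delta F_{ij}=D_i\delta A_j-D_j\delta A_i$, and integrating by parts, we obtain

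$$J_j=ic\big[\Psi(D_j\Psi)^\dagger-(D_j\Psi)\Psi^\dagger\big]+\gamma D_i\{F_{ij},\Psi\Psi^\dagger\}.\tag{16}$$

The lasers fix $A$, so this equation determines the current and not the field. For spin-1/2 atoms in an *SU(2)* field,

$$J_j=2c\operatorname{Im}(\bar\psi\partial_j\psi)\,\mathbb 1+2\gamma D_i\big(|\psi|^2F_{ij}\big).\tag{17}$$

The trace is the atom current. The traceless part is a spin current, which adds to the normal-state spin current of ref. [16]. It has no London term, so the condensate does not screen the *SU(2)* field.

**Josephson effect across non-Abelian flux.** By equation (17), a static *SU(2)* field adds no phase to a spin-1/2 pair. It can nevertheless form the junction itself. Take $A=\alpha(x)(\sigma_x,\sigma_y,0)$, where $\alpha$ is $h^{1/2}$ times a smooth function of $hx$ supported in a slab. Then $F^2=8\alpha^4+2\alpha'^2$ and the field satisfies (5). For $\gamma>0$ the slab is a barrier of weight $w=\gamma\int F^2dx$.

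We solve equation (11) for $a<0$ in the standard limit of a thin, opaque barrier [23]. For a slab of width $l$, this means $l\ll c/w\ll\sqrt{c/|a|}$. The matching condition is $c[\psi'(0^+)-\psi'(0^-)]=w\psi(0)$. To leading order, each side has the hard-wall profile, whose slope is $|a|/\sqrt{2bc}$. With phases $\varphi_{\rm I}$ and $\varphi_{\rm II}$ on the two sides,

$$\psi(0)=\frac{c|a|}{w\sqrt{2bc}}\big(e^{i\varphi_{\rm I}}+e^{i\varphi_{\rm II}}\big).$$

The atom current density $4c\operatorname{Im}(\bar\psi\psi')$ is therefore

$$j=\frac{2ca^2}{b\gamma\int F^2dx}\,\sin(\varphi_{\rm II}-\varphi_{\rm I}).\tag{18}$$

The critical current is inversely proportional to the Yang–Mills energy of the slab per unit area.

## Discussion

We have derived a non-Abelian GL functional from BCS theory, with explicit coefficients and errors uniform in the volume. It determines the condensation energy and the critical temperature for neutral and for charged pairs. It also shows that the curvature of an *SU(2)* field can trap or repel spin-1/2 pairs.

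The results have the following limits.

- They concern mean-field theory. On the molecular side, $T_c$ is a pair-formation temperature, and fluctuations can reverse the enhancement [6,9].
- The interaction has zero range, so the theorems for general potentials [10,13] are not special cases. The constants depend on the chosen range of $(\mu,T)$.
- Zeeman terms and time-dependent fields are not included. We make no claim about the alternating-current effect proposed in ref. [21].
- Equations (16)–(18) are consequences of the functional (3). We have proved convergence of energies and of near-minimizers, but not pointwise convergence of microscopic currents.

## Methods

Throughout, $\varepsilon=h^{1/2}$, and $C$ denotes constants independent of $h$, $A$, $L$ and $\omega$. The Hilbert–Schmidt norm of an operator is $\|\cdot\|_2$. On our parameter set, $|\kappa|^2$ is comparable to $\omega$, and $\operatorname{Re}\kappa\ge4\eta|\kappa|$ for a fixed $\eta>0$. Since $L\ge h^{-1/2}$, extending an exponentially decaying kernel from the torus to $\mathbb R^3$ costs less than any power of $h$. We do this without further comment.

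**The covariant Green function.** Let $G=(\xi-i\omega)^{-1}$, $r=|x-y|$ and $g(r)=e^{-\kappa r}/4\pi r$. Let $P(x,y)$ be the parallel transport along the segment from $y$ to $x$. We claim that $G(x,y)=g(r)P(x,y)+R(x,y)$, with

$$|R(x,y)|\le\frac{Ch^{3/2}}{|\kappa|^2}e^{-\eta|\kappa|r},\qquad R(y,y)=-\frac{F^2(y)}{192\pi\kappa^3}+O\Big(\frac{h^{5/2}}{|\kappa|^3}\Big).\tag{19}$$

The argument is a non-Abelian version of gauge-invariant perturbation theory [24,25]. The leading diagonal term agrees with the known heat-kernel coefficient [26].

Fix $y$, put $z=x-y$, and use the radial gauge $z\cdot A=0$. In this gauge $P=1$ and $A_i=\int_0^1s\,z_jF_{ji}(y+sz)\,ds$. Ordinary and covariant derivatives agree along rays. Together with $\partial_iF=D_iF+i[A_i,F]$, the conditions (5) give

$$|A|\le Chr,\qquad A_i=\tfrac12z_jF_{ji}(y)+O(h^{3/2}r^2),\qquad|\nabla\cdot A|\le C(h^{3/2}r+h^2r^2).\tag{20}$$

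Set $S=\theta(r)g(r)P$, where the smooth cutoff $\theta$ equals 1 for $r\le L/8$ and 0 for $r\ge L/4$. Because $A\cdot\nabla g=0$, we have $(\xi-i\omega)S=1+E$ with

$$E=(i\nabla\cdot A+A^2)\,\theta g,$$

apart from exponentially small cutoff terms. Thus $|E|\le Ch^{3/2}e^{-2\eta|\kappa|r}$.

With the weight $e^{\eta|\kappa|r}$, the integrals of $|E|$ and $|S|$ over either variable are at most $Ch^{3/2}|\kappa|^{-3}$ and $C|\kappa|^{-2}$. The series $G=S\sum_{k\ge0}(-E)^k$ therefore converges and gives the first estimate in (19). Its terms with $k\ge2$ are $O(h^3|\kappa|^{-5})$.

On the diagonal, the $k=1$ term is $-\int\theta^2g^2(i\nabla\cdot A+A^2)\,d^3z$. The divergence contributes nothing, because $A$ is tangent to every sphere around $y$. The angular mean of $A^2$ is $r^2F^2(y)/12+O(h^{5/2}r^3)$, and $\int r^2g^2d^3z=1/(16\pi\kappa^3)$. This proves the second estimate.

**An exact form of the free energy.** Put $V=\Delta\Delta^\dagger$ and $\mathbf G=\operatorname{diag}(G,\bar G)$. Antisymmetry gives $\Delta^\dagger\Delta=\bar V$. Therefore $\mathbf G(H_\Delta^2+\omega^2)\mathbf G^\dagger=1+Y$, where

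$$Y=\begin{pmatrix}W&Z\\Z^\dagger&\bar W\end{pmatrix},\qquad W=GVG^\dagger,\qquad Z=G(\xi\Delta-\Delta\bar\xi)G^T=\Delta G^T-G\Delta.$$

The operator $Y$ is Hilbert–Schmidt, and its eigenvalues exceed $-1$.

We insert $\ln\cosh(E/2T)=\sum_\omega\ln(1+E^2/\omega^2)$ into equation (2). We then write $-\ln(1+Y)=-Y+\phi(Y)$, where $\phi(t)=t-\ln(1+t)\ge0$. The only divergence occurs in $\sum_\omega\operatorname{Tr}W$. It comes from the free Green function and is cancelled by $1/g_0$. Since $G^\dagger G=(G-G^\dagger)/2i\omega$, the renormalized functional is

$$\Omega[\Delta]=\frac12\int\operatorname{tr}(a_AV)\,d^3x+\mathcal R,\qquad\mathcal R=\frac T2\sum_\omega\operatorname{Tr}\phi(Y)\ge0.\tag{21}$$

By (19), the local coefficient is

$$a_A(x)=a-2T\sum_\omega\frac{R(x,x)-R(x,x)^\dagger}{2i\omega}=a+\gamma F^2(x)+O(h^{5/2}).\tag{22}$$

The identity $\gamma=\chi_{\mu\mu}/12$ follows from $\partial_\mu^2g(0)=1/(16\pi\kappa^3)$.

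The part of $\mathcal R$ quadratic in $Y$ is

$$\frac T4\sum_\omega\operatorname{Tr}Y^2=\Gamma[\Delta]+Q[V]^2,\qquad\Gamma=\frac T2\sum_\omega\|Z\|_2^2,\qquad Q^2=\frac T2\sum_\omega\|GVG^\dagger\|_2^2.$$

Here $Q$ is a seminorm on Hermitian matrix fields.

**The gradient and quartic terms.** For a Lipschitz field $\Delta$, define

$$\Delta_z(x)=P(x,x+z)\Delta(x+z)P(x,x+z)^T,\qquad\delta_z=\Delta_z-\Delta,$$

$$\mathcal D[\Delta]=\int k(|z|)\,\|\delta_z\|^2d^3z,\qquad k=\frac T2\sum_\omega|g|^2.$$

This covariant form is related to de Gennes' kernel for the linearized gap equation [27]. Direct integration gives $\int z_iz_jk\,d^3z=\frac c2\delta_{ij}$. Integration along segments gives $\|\delta_z\|\le\|z\cdot D\Delta\|$. Hence

$$\mathcal D[\Delta]\le\frac c2\|D\Delta\|^2.\tag{23}$$

The kernel of $Z$ is

$$Z(x,y)=-g(r)\,\delta_{y-x}(x)\,\bar P(x,y)+\Delta(x)R(y,x)^T-R(x,y)\Delta(y).\tag{24}$$

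By (19), $|\Gamma^{1/2}-\mathcal D^{1/2}|\le Ch^{3/2}\|\Delta\|$, and so

$$|\Gamma-\mathcal D|\le\varepsilon\mathcal D+C\varepsilon h^2\|\Delta\|^2.\tag{25}$$

Similarly, $G^\dagger G$ has the kernel $(\operatorname{Im}g/\omega)P$, up to a remainder bounded by $(|R(x,y)|+|R(y,x)|)/2\omega$. Put $q=\frac T2\sum_\omega(\operatorname{Im}g/\omega)^2$. Plancherel's identity gives $\int q\,d^3z=b/4$, and $\int r^2q\,d^3z$ is finite. With $V_z(x)=P(x,x+z)V(x+z)P(x,x+z)^\dagger$,

$$Q[V]^2=\frac b4\|V\|^2-\frac12\int q\,\|V_z-V\|^2d^3z+O(h^{3/2})\|V\|^2.\tag{26}$$

In particular, $Q[V]\le C\|V\|$. If $V=\Psi\Psi^\dagger$ and $|\Psi|\le\varepsilon$, then $\|V_z-V\|\le2\varepsilon|z|\,\|D\Psi\|$. The middle term of (26) is then $O(\varepsilon^2)\|D\Psi\|^2$.

We also need a sharp converse of (23), in the spirit of the nonlocal description of Sobolev norms [28]. Define

$$\Psi=\int\rho(|z|)\,\Delta_z\,d^3z,\qquad\rho(r)=\frac2c\int_r^\infty s\,k(s)\,ds.\tag{27}$$

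Then $\rho\ge0$ and $\partial_i\rho=-2z_ik/c$, so integration by parts gives $\int\rho\,d^3z=1$. Termwise integration gives $\rho\le Crk$, so $\int(1+r^2)\rho^2k^{-1}d^3z$ is finite. We claim that

$$\|\Delta-\Psi\|^2\le C\mathcal D[\Delta],\qquad\frac c2\|D\Psi\|^2\le(1+C\varepsilon)\mathcal D[\Delta]+C\varepsilon h^2\|\Delta\|^2.\tag{28}$$

The first inequality follows by applying Cauchy–Schwarz to $\Psi-\Delta=\int\rho\,\delta_z\,d^3z$.

For the second, use (20) in the radial gauge centred at $x+z$. It shows that

$$D_i\Delta_z=\partial_{z_i}\delta_z-i(\mathcal A_i\Delta_z+\Delta_z\mathcal A_i^T),\qquad\mathcal A_i=-\tfrac12z_jF_{ji}(x)+O(h^{3/2}r^2).$$

After multiplication by $\rho$ and integration by parts, the first term gives $\frac2c\int z_ik\,\delta_z\,d^3z$. The functions $z_i\sqrt{2/c}$ are orthonormal for the measure $k\,d^3z$. By Bessel's inequality, this contribution to $D\Psi$ has squared norm at most $2\mathcal D/c$.

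In the part of $\mathcal A_i$ linear in $z$, we may replace $\Delta_z$ by $\delta_z$, because $\int\rho\,z\,d^3z=0$. The remaining contribution therefore has norm at most $Ch\mathcal D^{1/2}+Ch^{3/2}\|\Delta\|$. This proves (28).

**The derivation of inequality (6).** If $|\Psi|\le\varepsilon$, the operator norm of $Y[\Psi]$ is at most $C\varepsilon$, because that of $G$ is at most $1/\omega$. Thus $\phi(Y)\le(1+C\varepsilon)Y^2/2$, which gives $\mathcal R\le(1+C\varepsilon)(\Gamma+Q^2)$. Inequality (6) follows from (22), (23), (25) and (26).

**The derivation of inequality (7).** In a large volume $\Delta$ need not be small everywhere, so $\phi(Y)$ cannot be expanded. We introduce the truncated field and the weight of the large-field region,

$$\Delta'=\Delta\min(1,\varepsilon/|\Delta|),\qquad\Theta=\Delta-\Delta',\qquad\mathcal M=\int_{|\Delta|>\varepsilon}|\Delta|^2d^3x.$$

Primes will mark quantities built from $\Delta'$. The proof has three steps.

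*Step 1. Large fields cost energy.* We show that

$$h\mathcal M\le C\mathcal R+Ch^4\|\Delta'\|^2.\tag{29}$$

Only the frequency $\omega=\pi T$ is needed. Tile the torus with cubes $K_j$ of side between 1 and 2, and let $K_j^*$ be the concentric cubes three times as wide. Let $y_j$ be the Hilbert–Schmidt norm of $Y$ compressed to $K_j^*$. Put $m_j=\int_{K_j}|\Delta|^2$, and let $\mathcal M_j$ be the part of $\mathcal M$ in $K_j$.

Apply Jensen's inequality in an eigenbasis of each compression. Since each point lies in 27 enlarged cubes and $\phi(t)\ge t^2/[2(1+|t|)]$,

$$\sum_j\frac{y_j^2}{1+y_j}\le C\mathcal R.\tag{30}$$

Next, $m_j\le Cy_j$. To see this, work in the radial gauge centred in $K_j$. Let $u_1,\dots,u_N$ be the basis vectors of $\mathbb C^N$, multiplied by a smooth cutoff that equals 1 on $K_j$ and vanishes outside $K_j^*$. The functions $v_s=(\xi+i\omega)u_s$ are supported in $K_j^*$ and have bounded norms by (20). Since $G^\dagger v_s=u_s$,

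$$m_j\le\sum_s\|\Delta^\dagger u_s\|^2=\sum_s\langle v_s,Wv_s\rangle\le Cy_j.$$

If $m_j\ge\varepsilon^2/4$, this already gives $h\mathcal M_j\le hm_j\le Cy_j^2/(1+y_j)$.

If $m_j<\varepsilon^2/4$, the mean of $|\Delta|$ on $K_j$ is below $\varepsilon/2$. On $K_j\times K_j$ the function $|g|$ is bounded below, and $|\delta_{y-x}(x)|\ge\big||\Delta(y)|-|\Delta(x)|\big|$. Equation (24) then gives

$$\tfrac14\mathcal M_j\le\int_{K_j}\big(|\Delta|-\text{mean}\big)^2d^3x\le Cy_j^2+Ch^3m_j.$$

As $\mathcal M_j\le1$ in this case, we may replace $y_j^2$ by $y_j^2/(1+y_j)$ at the cost of a constant. Summing both cases and using (30) and $\|\Delta\|^2\le\|\Delta'\|^2+\mathcal M$ proves (29).

*Step 2. Truncation by convex duality.* For $t>-1$ and $s<1$,

$$\phi(t)+\phi(-s)-st=\phi(t-s-st)\ge0.$$

The operator $Y'=Y[\Delta']$ has norm at most $C\varepsilon$. Let $t$ and $s$ run over the eigenvalues of $Y$ and $Y'$, and weight the inequality by the squared overlaps of the eigenvectors. The sum gives

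$$\operatorname{Tr}\phi(Y)\ge\operatorname{Tr}Y'Y-\operatorname{Tr}\phi(-Y')\ge\frac{1-C\varepsilon}2\operatorname{Tr}Y'^2+\operatorname{Tr}Y'(Y-Y').$$

Because $Z$ is linear in $\Delta$, the last term equals

$$2\operatorname{Tr}W'(W-W')+2\operatorname{Re}\operatorname{Tr}Z'^\dagger Z[\Theta].$$

The first trace is nonnegative, since $0\le V'\le V$.

In the second trace, insert (24). Truncation is the nearest-point projection $\pi$ onto a ball, and it commutes with parallel transport. Such a projection satisfies

$$\operatorname{Re}\big\langle\pi u-\pi v,\ (u-\pi u)-(v-\pi v)\big\rangle\ge0.$$

The part proportional to $|g|^2$ is therefore nonnegative at every $(x,y)$.

Every other part contains $R$, one factor $\Delta'$ and one factor $\Theta$. By (19), $\sum_\omega\int(|g||R|+|R|^2)\le Ch^{3/2}$ for integration over either variable. These parts sum to at most $Ch^{3/2}\varepsilon\int|\Theta|\le Ch^{3/2}\mathcal M$ in modulus. Consequently,

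$$\mathcal R\ge(1-C\varepsilon)\big(\Gamma[\Delta']+Q[V']^2\big)-Ch^{3/2}\mathcal M.\tag{31}$$

*Step 3. Reduction to a local functional.* Replacing $V$ by $V'$ in the local term of (21) costs at most $Ch^2\mathcal M$. Write $\mathcal R=(1-B\varepsilon)\mathcal R+B\varepsilon\mathcal R$. Apply (31) to the first part and (29) to the second. For a large fixed $B$,

$$\Omega[\Delta]\ge\frac12\int\operatorname{tr}(a_AV')+(1-C\varepsilon)\big(\Gamma[\Delta']+Q[V']^2\big)+h^{3/2}\mathcal M-Ch^4\|\Delta'\|^2.\tag{32}$$

Let $\Psi$ be the average (27) of $\Delta'$, and write $\mathcal D'=\mathcal D[\Delta']$. Then $|\Psi|\le\varepsilon$ and $\|\Psi\|\le\|\Delta'\|$. By (28),

$$\|\Delta'\|^2\le2\|\Psi\|^2+C\mathcal D',\qquad\|V'-\Psi\Psi^\dagger\|\le C\varepsilon\,\mathcal D'^{1/2}.$$

The second bound gives $Q[V']^2\ge(1-\varepsilon)Q[\Psi\Psi^\dagger]^2-C\varepsilon\mathcal D'$. Replacing $V'$ by $\Psi\Psi^\dagger$ in the local term costs at most

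$$Ch^2\mathcal D'^{1/2}\|\Delta'\|\le Ch(\mathcal D'+h^2\|\Delta'\|^2).$$

With (22), (25) and (26), inequality (32) becomes

$$\Omega[\Delta]\ge\mathcal E[\Psi]+(1-C\varepsilon)\mathcal D'-\frac c2\|D\Psi\|^2-C\varepsilon\mathcal N[\Psi]+h^{3/2}\mathcal M.$$

We set aside $\varepsilon\mathcal D'$ and bound the rest of $\mathcal D'$ from below by (28). This yields

$$\Omega[\Delta]\ge\mathcal E[\Psi]-C\varepsilon\mathcal N[\Psi]+\varepsilon\mathcal D'+h^{3/2}\mathcal M.$$

Since $\|\Delta-\Psi\|^2\le2\mathcal M+C\mathcal D'$, inequality (7) follows.

**The derivation of equations (8) and (10).** Because $\operatorname{tr}(\Psi\Psi^\dagger)^2\ge|\Psi|^4/N$, every $\Psi$ satisfies

$$\mathcal N[\Psi]\le C\mathcal E[\Psi]+Ch^4L^3.$$

Hence $\mathcal E$ has a minimizer and $-Ch^4L^3\le\min\mathcal E\le0$. The minimizer is a smooth solution of (9). At a maximum of $|\Psi|$ we have $-\operatorname{Re}\operatorname{tr}(\Psi^\dagger D^2\Psi)\ge0$, so (9) gives $|\Psi|\le Ch$. Inequality (6) therefore applies to it. Together with (7), this proves (8) and the statement about near-minimizers.

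For the critical temperature, note that $c\|D\Psi\|^2\le\langle\Psi,(\mathcal L+a)\Psi\rangle+Ch^2\|\Psi\|^2$. For small $h$ it follows that

$$\mathcal E[\Psi]-C\varepsilon\mathcal N[\Psi]\ge\frac{1-C'\varepsilon}2\big(a+\lambda-C'h^{5/2}\big)\|\Psi\|^2.$$

If $a+\lambda>C'h^{5/2}$, then (7) gives $\Omega[\Delta]>0$ for all $\Delta\ne0$. If $a+\lambda<-C'h^{5/2}$, with $C'$ large enough, then (6) gives $\Omega<0$ for small multiples of the lowest eigenfunction.

At fixed $(\mu,T)$, $\Omega$ depends on $a_s$ only through the term $a\|\Delta\|^2/2$. Both conclusions therefore extend to all $a$. Finally, $\partial_Ta=-\chi_T>0$. The transition thus lies within $O(h^2)$ of $T_0$, where $\lambda$ varies by $O(h^4)$, and (10) follows.

**The derivation of equations (13) and (14).** Consider the difference between the equal-point imaginary-time Green functions with and without the field. Its Matsubara coefficients are $-R(x,x)$ and their adjoints, which are absolutely summable by (19). The mean normal-state density is therefore

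$$n-\frac{2T}{L^3}\sum_\omega\operatorname{Re}\int\operatorname{tr}R(x,x)\,d^3x=n-\frac{\langle F^2\rangle}{12}\,n_{\mu\mu}+O(h^{5/2}).$$

At fixed density, the shifts of the transition point consequently obey

$$n_\mu\delta\mu+n_T\delta T=\frac{\langle F^2\rangle}{12}n_{\mu\mu}+O(h^{5/2}),\qquad\chi_\mu\delta\mu+\chi_T\delta T=\lambda+O(h^{5/2}).$$

We have $n_\mu>0$ and $\chi_T<0$. Also $n_T>0$ and $\chi_\mu>0$, because the density of states is increasing. The denominator in (13) is thus positive. Solving for $\delta T$ and using $\lambda\le\gamma\langle F^2\rangle$ gives (13).

It remains to prove that $\Xi>0$. Put $s=\mu/T$ and

$$f(s)=\int_{\mathbb R}\frac{dp}{e^{p^2-s}+1},\qquad I(s)=\int_0^1t^{-1/2}f'(ts)\,dt.$$

The derivative of the density of states is proportional to $E^{-1/2}$, and

$$\frac{\tanh(E/2T)}{2E}=\int_0^{1/T}\frac{d\beta}{4\cosh^2(\beta E/2)}.$$

Hence $n_\mu\propto T^{1/2}f(s)$ and $\chi_\mu\propto T^{-1/2}I(s)$, with positive constants. The sign of $\Xi$ is that of $w_0=f'I-fI'$.

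The integrand of $f$ is jointly log-concave in $(p,s)$. By Prékopa's theorem [29], a marginal of a log-concave function is log-concave, so $ff''\le f'^2$. In addition, $f$, $f'$ and $I$ are positive, and $sI'+I/2=f'$. At the origin,

$$w_0(0)=2f'^2-\tfrac23ff''>0.$$

Differentiating the equation for $I$ gives $sw_0'=f''(sI-f)+\frac32fI'$. At a zero of $w_0$ we have $fI'=f'I$, and hence $sI-f=-fI/2f'$. At such a zero, therefore,

$$s\,w_0'=\frac{I}{2f'}\big(3f'^2-ff''\big)>0.$$

But at the zero closest to the origin on either side, $w_0(0)>0$ would require $sw_0'\le0$. Thus $w_0$ has no zero, which proves (14).
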